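\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcounter{Definition}
\theoremstyle{definition}
\newtheorem{definition}[Definition]{Definition}
\newtheorem{example}[Definition]{Example}
\newtheorem{remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[Definition]{Theorem}
\newtheorem{proposition}[Definition]{Proposition}
\newtheorem{lemma}[Definition]{Lemma}
\newtheorem{corollary}[Definition]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cc}{C_c^\infty(M)}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of the Chernoff approximation\\
of Feller semigroups on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mazzucchi, Moretti, Remizov and
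Smolyanov on manifolds of bounded geometry: an operator
$\frac12\sum_j A_j^2+A_0+c$ generates a semigroup on $C_0(M)$, and this
semigroup is the limit of iterated averages of shifts along the vector fields
$A_j$. The proof rests on one estimate, which follows from the parallelogram
law. Averaging the shifts by $s$ and $-s$ along a vector field increases a
suitable $C^k$ seminorm by a factor of at most $1+O(s^2)$. A geometric series
then verifies the range condition in Chernoff's theorem. No theory of partial
or stochastic differential equations is used, and neither ellipticity nor a
positive injectivity radius is needed. The same estimate gives a rate of
convergence and the weak convergence of the associated random walks.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The idea of writing the solution of an evolution equation as a limit of many
short explicit steps goes back to Feynman \cite{Fey}. The product formulas of
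Trotter \cite{Tro} and Chernoff \cite{Che} made it a part of semigroup theory.
To apply Chernoff's formula to a differential operator $G$, one needs a family
of bounded operators whose derivative at zero is $G$, and one needs
$\lambda-G$ to have dense range. The first requirement is usually a Taylor
expansion. The second amounts to solving an equation, and on a non-compact
manifold it is the hard part.

This paper shows that, for approximations by shifts along vector fields, the
approximating operators themselves solve that equation to any desired
accuracy.

\medskip
\noindent{\bf Literature on the subject}.
Chernoff approximations of Brownian motion on compact manifolds were studied in
\cite{SWW}, and approximations by shifts on $\bR^d$ in \cite{Rem}. Mazzucchi,
Moretti, Remizov and Smolyanov \cite{MMRS} carried the shift method over to
manifolds $M$ of bounded geometry and uniformly elliptic operators
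\begin{equation}\label{L0}
L_0=\frac12\sum_{j=1}^r A_jA_j+A_0
\end{equation}
built from $C^\infty$-bounded vector fields. Their route to the range
condition passes through $L^2(M)$. It uses essential self-adjointness and the
exponential decay of Green kernels, both taken from Shubin \cite{Shu}, together
with the Schwartz kernel theorem and elliptic regularity. A perturbation
theorem for analytic semigroups then admits a general drift. Another classical
route to such generation results is probabilistic and requires the
differentiability of stochastic flows, with moment bounds \cite{Kun}.

The strategy followed here has precedents. Derivative estimates that do not
depend on ellipticity underlie the theory of degenerate equations in $\bR^d$
\cite{OR}. The closest earlier method is that of Gy\"ongy and Krylov
\cite{GK1,GK2,GK3}, who prove mesh-independent derivative estimates for finite
difference schemes in $\bR^d$ and deduce the solvability of the limiting
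equation. Their estimates, like ours, concern a sum of squares of derivatives,
in the spirit of Bernstein's technique. Obtaining the range condition from a
discrete resolvent is not new either; an abstract treatment is given by Utkin
\cite[Section 4]{Utk}. What we add is a direct proof of the derivative estimate
for averages of flows on a manifold (Lemma \ref{key}), and the short proof of
the theorem of \cite{MMRS} that results from it.

\medskip
\noindent{\bf Results of this work}.

(a) Theorem \ref{main} contains the generation theorems of
\cite[Section 3.2]{MMRS} and the approximation theorem of
\cite[Section 3.3]{MMRS}, including the bounded continuous potential and all
the cores $D_k$. Its hypotheses are weaker: $L_0$ may degenerate, and
completeness replaces positivity of the injectivity radius. It also shows that
$\Cc$ is a core. Apart from basic Riemannian geometry, the only outside
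result in the proof is Chernoff's theorem.

(b) Without a potential, the error after $n$ steps is $O(1/n)$ for initial data
in $\Cc$ (Corollary \ref{rate}).

(c) Without a potential, the semigroup is conservative, and the three random
walks of \cite[Section 4]{MMRS} converge weakly to the associated diffusion
(Theorem \ref{walks}).

\medskip
\noindent{\bf Structure, notations, and conventions}.
Section \ref{prel} fixes the setting. Section \ref{sec3} proves the main
theorem, and Section \ref{prob} treats the random walks. Two routine geometric
lemmas are proved in Section \ref{tech}.

We put $\bR^+=[0,+\infty)$. Functions are complex-valued and vector fields are
real. The space $C_0(M)$ of continuous functions vanishing at infinity carries
the supremum norm $\|\cdot\|$. Its subspace $\Cc$ is dense, by the
Stone--Weierstrass theorem. Pointwise norms of tensors and of linear maps
between fibres are written $|\cdot|$.

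\section{Analytic and geometric preliminaries}\label{prel}

\subsection{Feller semigroups and Chernoff's theorem}

A {\bf Feller semigroup} is a strongly continuous semigroup of positive
contractions on $C_0(M)$. A {\bf core} of a closed operator $L$ is a subspace
$\cD$ of its domain such that $L$ is the closure of $L|_{\cD}$.

We use Chernoff's theorem in its textbook form
\cite[Chapter III, Theorem 5.2 and Corollary 5.3]{EN}, in which the existence
of the semigroup is part of the conclusion.

\begin{theorem}[Chernoff]\label{chernoff}
Let $(F(t))_{t\ge0}$ be bounded operators on a Banach space $\cB$, with
$F(0)=I$ and $\|F(t)\|\le e^{wt}$ for some $w\in\bR$. Let $G:\cD\to\cB$ be a
linear operator on a dense subspace $\cD$, and suppose that
\begin{itemize}
\item[(a)] $(F(t)f-f)/t\to Gf$ as $t\downarrow0$, for every $f\in\cD$;
\item[(b)] $(\lambda-G)\cD$ is dense in $\cB$ for some $\lambda>w$.
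\end{itemize}
Then $G$ is closable, its closure generates a strongly continuous semigroup
$V$, and $F(t/n)^nf\to V(t)f$ for every $f\in\cB$, uniformly for $t$ in bounded
subsets of $\bR^+$.
\end{theorem}

\subsection{Bounded geometry}

Let $(M,g)$ be a connected smooth Riemannian manifold without boundary, with
distance $d$, Levi-Civita connection $\nabla$ and curvature tensor $R$.

\begin{definition}
A smooth tensor field $Q$ is {\bf $C^\infty$-bounded} if
$\sup_M|\nabla^kQ|<\infty$ for every $k\ge0$. The manifold has {\bf bounded
geometry} if $R$ is $C^\infty$-bounded and the injectivity radius is positive.
\hfill$\blacksquare$
\end{definition}

From now on we assume:
\begin{itemize}
\item[{\bf (H)}] $(M,g)$ is complete; $R$ and the vector fields
$A_0,\dots,A_r$, where $r\ge1$, are $C^\infty$-bounded; and $c:M\to\bR$ is
bounded and continuous.
\end{itemize}

\begin{remark}
The hypotheses of \cite{MMRS} imply (H). If the injectivity radius is positive,
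every unit-speed geodesic can be prolonged by a fixed length, so $M$ is
complete. In \cite{MMRS}, $C^\infty$-boundedness is expressed by uniform bounds
on partial derivatives in normal charts. On a manifold of bounded geometry this
gives the covariant bounds above, because the Christoffel symbols and their
derivatives are uniformly bounded in those charts \cite[Appendix 1]{Shu}.
\hfill$\blacksquare$
\end{remark}

\subsection{Shifts along vector fields}

Let $A$ be a $C^\infty$-bounded vector field, and let $\gamma_{x,A}$ be its
maximal integral curve with $\gamma_{x,A}(0)=x$.

\begin{lemma}\label{flow}
The curves $\gamma_{x,A}$ are defined on $\bR$. The shifts
$(T^A_sf)(x):=f(\gamma_{x,A}(s))$, $s\in\bR$, are positive isometries of
$C_0(M)$ that preserve $\Cc$. For smooth $f$ one has
$\partial_sT^A_sf=AT^A_sf=T^A_sAf$.
\end{lemma}
\begin{proof} See Section \ref{tech}. \end{proof}

For $k\ge1$ let $E_k$ be the complexification of
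$\bigoplus_{l=1}^k(T^*M)^{\otimes l}$, with the Hermitian metric and the
connection induced by $g$. For $f\in\Cc$ put
\[
J_kf:=(\nabla f,\dots,\nabla^kf),\qquad
[f]_k:=\sup_M|J_kf|=\sup_M\Big(\sum_{l=1}^k|\nabla^lf|^2\Big)^{1/2}.
\]
It is essential that the norm inside the supremum comes from an inner product.

\begin{lemma}\label{comm}
For each $k\ge1$ there is a $C^\infty$-bounded field $B$ of endomorphisms of
$E_k$ such that
\begin{equation}\label{eqcomm}
J_k(Af)=\nabla_AJ_kf+BJ_kf,\qquad f\in\Cc.
\end{equation}
Moreover, if $1\le m\le k$, then
$\|A_{j_1}\cdots A_{j_m}f\|\le C_k[f]_k$ for all indices $0\le j_i\le r$, with
$C_k$ independent of $f$.
\end{lemma}
\begin{proof} See Section \ref{tech}. \end{proof}

\section{Generation and Chernoff approximation of the semigroup}\label{sec3}

\subsection{Relevant operators and domains}

Let $L_0$ be the operator \eqref{L0}, acting on $C^\infty(M)$. Following
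\cite{MMRS}, for $k=0,1,\dots,\infty$ we put
\[
D_k:=\{f\in C_0(M)\cap C^\infty(M)\cap C_b^k(M)\ :\ L_0f\in C_0(M)\},
\]
where $C_b^k(M)$ consists of the $C^k$ functions whose covariant derivatives of
order at most $k$ are bounded. We shall use only the inclusions
$\Cc\subset D_k\subset D_0$. The approximating operators of \cite{MMRS} are
\begin{multline}\label{S}
(S(t)f)(x):=\frac1{4r}\sum_{j=1}^r\Big(f\big(\gamma_{x,A_j}(\sqrt{2rt})\big)
+f\big(\gamma_{x,-A_j}(\sqrt{2rt})\big)\Big)\\
+\frac12f\big(\gamma_{x,A_0}(2t)\big)+tc(x)f(x),\qquad t\ge0.
\end{multline}
In terms of the symmetric averages $W^A_s:=\frac12(T^A_s+T^A_{-s})$, this reads
\begin{equation}\label{S0}
S(t)=S_0(t)+tc,\qquad
S_0(t):=\frac1{2r}\sum_{j=1}^rW^{A_j}_{\sqrt{2rt}}+\frac12T^{A_0}_{2t}.
\end{equation}
The operator $S_0(t)$ is a convex combination of shifts. By Lemma \ref{flow},
it is a positive contraction of $C_0(M)$ and it preserves $\Cc$.

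\subsection{Derivative estimates for the shifts}

A shift by time $\sqrt{2rt}$ can increase $[f]_k$ by a factor
$1+O(\sqrt t)$, which is too large to be iterated $1/t$ times. The next lemma
shows that the symmetric average does better.

\begin{lemma}\label{key}
Let $A$ be a $C^\infty$-bounded vector field and let $k\ge1$. There is $K\ge0$
such that, for $f\in\Cc$ and $|s|\le1$,
\[
[T^A_sf]_k\le(1+K|s|)\,[f]_k,\qquad [W^A_sf]_k\le(1+Ks^2)\,[f]_k.
\]
\end{lemma}

\begin{proof}
Write $J=J_k$ and $T_s=T^A_s$. Take $B$ from Lemma \ref{comm}, and let $b$ be a
bound for $|B|$ and $|\nabla_AB|$ on $M$. Fix $x\in M$ and put
$\gamma=\gamma_{x,A}$. Parallel transport along $\gamma$ identifies the fibres
of $E_k$ over $\gamma$ isometrically with the fibre at $x$, and it turns
$\nabla_A$ into the ordinary derivative. So $B$ becomes a matrix function
$B(s)$ with $|B(s)|,|B'(s)|\le b$.

Let $U$ solve $U'=UB$, $U(0)=I$. Gronwall's inequality and Taylor's formula,
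with $U''=U(B^2+B')$, give
\begin{equation}\label{U}
|U(s)|\le e^{b|s|},\qquad |U(s)-I-sB(0)|\le\beta s^2\qquad(|s|\le1),
\end{equation}
where $\beta:=\frac12(b^2+b)e^b$. For fixed $s$, consider
$y(\sigma):=J(T_{s-\sigma}f)(\gamma(\sigma))$. By \eqref{eqcomm},
\[
y'(\sigma)=\big(\nabla_AJ(T_{s-\sigma}f)-J(AT_{s-\sigma}f)\big)(\gamma(\sigma))
=-B(\sigma)y(\sigma).
\]
Hence $Uy$ is constant. Comparing $\sigma=0$ with $\sigma=s$, we obtain
\begin{equation}\label{transport}
J(T_sf)(x)=U(s)\,Jf(\gamma(s)).
\end{equation}
With \eqref{U}, this proves the first inequality for any $K\ge be^b$.

For the second, put $v_\pm:=Jf(\gamma(\pm s))$, $p:=\frac12(v_++v_-)$ and
$q:=\frac12(v_+-v_-)$. The parallelogram law gives
\[
|p|^2+|q|^2=\tfrac12\big(|v_+|^2+|v_-|^2\big)\le[f]_k^2 .
\]
By \eqref{transport} and \eqref{U}, the vector
$J(W^A_sf)(x)=\frac12\big(U(s)v_++U(-s)v_-\big)$ differs from $p+sB(0)q$ by at
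most $\beta s^2[f]_k$. Finally, by the Cauchy--Schwarz inequality,
\[
|p+sB(0)q|\le|p|+b|s|\,|q|\le\sqrt{1+b^2s^2}\,\sqrt{|p|^2+|q|^2}
\le\big(1+\tfrac12b^2s^2\big)[f]_k .
\]
Since $b$ and $\beta$ do not depend on $x$, the second inequality holds for any
$K\ge\beta+\frac12b^2$.
\end{proof}

\begin{proposition}\label{est}
There are constants $\omega_k\ge0$, for $k\ge1$, and $C\ge0$ such that, for
$f\in\Cc$ and $0\le t\le1/(2r)$,
\begin{align}
[S_0(t)f]_k&\le(1+\omega_kt)\,[f]_k,\label{stab}\\
\|S_0(t)f-f-tL_0f\|&\le Ct^2\,[f]_4.\label{cons}
\end{align}
\end{proposition}

\begin{proof}
The times $\sqrt{2rt}$ and $2t$ are at most $1$. Apply Lemma \ref{key} to each
term of \eqref{S0}, with a common $K$. This gives \eqref{stab} with
$\omega_k=(r+1)K$.

Next, $\partial_s^mT^A_sf=T^A_sA^mf$, and the odd powers of $s$ cancel in
$W^A_s$. Taylor's formula therefore gives
\[
\big\|W^A_sf-f-\tfrac{s^2}2A^2f\big\|\le\tfrac{s^4}{24}\|A^4f\|,\qquad
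\|T^A_sf-f-sAf\|\le\tfrac{s^2}2\|A^2f\|.
\]
Substituting in \eqref{S0}, we bound the left side of \eqref{cons} by
$t^2\big(\frac r{12}\sum_{j=1}^r\|A_j^4f\|+\|A_0^2f\|\big)$. The last assertion
of Lemma \ref{comm} completes the proof.
\end{proof}

\subsection{The range condition}

\begin{proposition}\label{range}
If $\lambda>\max\{\omega_4,\|c\|\}$, then $(\lambda-L_0-c)\,\Cc$ is dense in
$C_0(M)$.
\end{proposition}

\begin{proof}
Let $Y$ be the closure of this subspace. Fix $f\in\Cc$, $0<h\le1/(2r)$ and
$N\ge1$, and put
\[
P:=S_0(h),\qquad \theta:=\frac1{1+\lambda h},\qquad
u:=\theta h\sum_{m=0}^{N-1}\theta^mP^mf\in\Cc .
\]
Since $P$ is a contraction and satisfies \eqref{stab}, summing geometric series
gives
\[
\|u\|\le\frac{\|f\|}{\lambda},\qquad [u]_4\le\frac{[f]_4}{\lambda-\omega_4}.
\]
Also $\lambda-\frac{P-I}h=\frac{I-\theta P}{\theta h}$, so
$\big(\lambda-\frac{P-I}h\big)u=f-\theta^NP^Nf$. Using \eqref{cons} to replace
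$\frac{P-I}h$ by $L_0$, we get
\[
\|(\lambda-L_0-c)u-f\|\le\theta^N\|f\|+\frac{Ch}{\lambda-\omega_4}[f]_4
+\frac{\|c\|}\lambda\|f\|.
\]
Let $N\to\infty$ and then $h\to0$. We find $\dist(f,Y)\le\kappa\|f\|$, where
$\kappa:=\|c\|/\lambda<1$. By density this holds for every $f\in C_0(M)$.
Applying it to $f-y$ and taking the infimum over $y\in Y$ gives
$\dist(f,Y)\le\kappa\dist(f,Y)$. Hence $f\in Y$.
\end{proof}

\subsection{The semigroup, its cores and its Chernoff function}

\begin{theorem}\label{main}
Assume (H). Then the following hold.
\begin{itemize}
\item[(i)] For every $t\ge0$, the operator $S(t)$ in \eqref{S} maps $C_0(M)$
into itself.
\item[(ii)] The operator $(L_0+c)|_{\Cc}$ is closable in $C_0(M)$. Its closure
$L$ generates a strongly continuous semigroup $V$, and for every $f\in C_0(M)$
and $T>0$,
\begin{equation}\label{conv}
\lim_{n\to\infty}\ \sup_{t\in[0,T]}\|S(t/n)^nf-V(t)f\|=0.
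\end{equation}
\item[(iii)] Each $V(t)$ is positive and $\|V(t)\|\le e^{t\sup c}$. In
particular, $V$ is a Feller semigroup if $c\le0$.
\item[(iv)] For every $k=0,1,\dots,\infty$, the closure of $(L_0+c)|_{D_k}$ is
$L$. In particular, it does not depend on $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\lambda>\max\{\omega_4,\|c\|\}$ and write $G:=L_0+c$.

(i) This follows from \eqref{S0}, which also gives $S(0)=I$ and
$\|S(t)\|\le1+t\|c\|\le e^{t\|c\|}$.

(ii) Apply Theorem \ref{chernoff} with $F=S$, $w=\|c\|$ and $\cD=\Cc$.
Condition (a) follows from \eqref{cons}, and condition (b) is Proposition
\ref{range}.

(iii) The operators $F(t):=e^{tc}S_0(t)$ are positive, have norm at most
$e^{t\sup c}$, and also have derivative $G$ on $\Cc$ at $t=0$. By Theorem
\ref{chernoff} again, $V(t)$ is the strong limit of $F(t/n)^n$.

(iv) We use the maximum principle. Let $v\in D_0$, and let $|v|$ attain its
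maximum at $x$. Multiplying by a constant of modulus one, we may assume
$v(x)=\|v\|$. Then $\operatorname{Re}v$ has a maximum at $x$ along every
integral curve through $x$, so $\operatorname{Re}L_0v(x)\le0$. Evaluating
$\operatorname{Re}(\lambda-G)v$ at $x$ yields
\begin{equation}\label{diss}
(\lambda-\|c\|)\,\|v\|\le\|(\lambda-G)v\|,\qquad v\in D_0 .
\end{equation}
Given $f\in D_0$, Proposition \ref{range} provides $f_n\in\Cc$ with
$(\lambda-G)f_n\to(\lambda-G)f$. By \eqref{diss} applied to $f_n-f$, we have
$f_n\to f$, and therefore $Gf_n\to Gf$. Thus
$G|_{\Cc}\subset G|_{D_k}\subset G|_{D_0}\subset L$. Taking closures proves the
claim.
\end{proof}

In particular, for $u_0$ in the domain of $L$, the classical solution
$u(t)=V(t)u_0$ of $u'=Lu$, $u(0)=u_0$, is the uniform limit of $S(t/n)^nu_0$.

A rate of convergence follows from the usual telescoping identity, as in
\cite{GR}. We order the factors so that no regularity of $V(t)f$ is needed.

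\begin{corollary}\label{rate}
Let $c=0$. There is a constant $C'$ such that, for $f\in\Cc$, $t>0$ and
$n\ge2rt$,
\[
\|S(t/n)^nf-V(t)f\|\le C'\,\frac{t^2e^{\omega_4t}}n\,[f]_4 .
\]
\end{corollary}

\begin{proof}
Put $h=t/n$. Every $u\in\Cc$ lies in the domain of $L^2$, so
$\|V(h)u-u-hL_0u\|\le\frac12h^2\|L_0^2u\|$. By Lemma \ref{comm} and
\eqref{cons}, it follows that $\|S(h)u-V(h)u\|\le C'h^2[u]_4$. Now use
\[
S(h)^nf-V(h)^nf=\sum_{m=0}^{n-1}V(h)^{n-1-m}\big(S(h)-V(h)\big)S(h)^mf,
\]
together with $\|V(h)\|\le1$ and the bound
$[S(h)^mf]_4\le e^{\omega_4t}[f]_4$ from \eqref{stab}.
\end{proof}

\section{Probabilistic interpretation}\label{prob}

In this section $c=0$. By the Riesz--Markov theorem,
$V(t)f(x)=\int f(y)\,p_t(x,dy)$, where the $p_t(x,\cdot)$ are measures of mass
at most one.

\subsection{Conservation of mass}

The deduction of non-explosion from a gradient bound follows an idea of Bakry
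\cite{Bak}.

\begin{proposition}\label{mass}
The semigroup $V$ is conservative, that is, $p_t(x,M)=1$ for all $t$ and $x$.
\end{proposition}

\begin{proof}
For $f\in\Cc$, \eqref{stab} with $k=1$ and \eqref{conv} show that $V(t)f$ is
Lipschitz with constant $e^{\omega_1t}[f]_1$. On a complete manifold there are
$\chi_n\in\Cc$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise and
$[\chi_n]_1\to0$ \cite{Gaf}. By dominated convergence,
$V(t)\chi_n(x)\to p_t(x,M)$. So $a(t):=p_t(x,M)$ does not depend on $x$, and
the semigroup law gives $a(t+s)=a(t)a(s)$.

Choose $\chi\in\Cc$ with $0\le\chi\le1$ and $\chi=1$ near $x$. Then
$L_0\chi(x)=0$, so $1\ge a(h)\ge V(h)\chi(x)=1+o(h)$ as $h\downarrow0$.
Therefore $a(t)=\lim_na(t/n)^n=1$.
\end{proof}

\subsection{Three random walks}

Let $Y_n$ be the Markov chain that starts at $x$ and has transition operator
$S_0(1/n)$. At each step it follows $A_0$ for time $2/n$, with probability
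$1/2$, or one of the fields $\pm A_1,\dots,\pm A_r$ for time $\sqrt{2r/n}$,
with probability $1/(4r)$ each. Put $X_n(t):=Y_n(\lfloor nt\rfloor)$.

Two continuous processes are obtained by joining $Y_n(m)$ to $Y_n(m+1)$ during
the interval $[m/n,(m+1)/n]$. The process $Z_n$ uses a minimizing geodesic. The
process $\tilde Z_n$ uses the arc of integral curve chosen at that step, with
any fixed continuous monotone parametrization.

Let $D_M[0,\infty)$ be the Skorohod space, and let $C_M[0,\infty)$ be its
subspace of continuous paths, on which the induced topology is that of locally
uniform convergence. We use two facts from \cite{EK}.
\begin{itemize}
\item[(F1)] Let $V$ be a conservative Feller semigroup, and let $P_n$ be Markov
transition operators that preserve $C_0(M)$. Suppose that
$P_n^{\lfloor nt\rfloor}f\to V(t)f$ for all $f\in C_0(M)$ and $t\ge0$. Then the
corresponding chains, started at $x$ and observed at the times
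$\lfloor nt\rfloor$, converge weakly in $D_M[0,\infty)$ to the Markov process
with semigroup $V$ started at $x$ (Chapter 4, Theorem 2.6).
\item[(F2)] A weak limit in $D_M[0,\infty)$ of processes whose jumps are
bounded by constants tending to zero has continuous paths almost surely
(Chapter 3, Theorem 10.2).
\end{itemize}

\begin{theorem}\label{walks}
Assume (H) and $c=0$. The Markov process $X$ with semigroup $V$ started at $x$
has continuous paths in $M$. The processes $X_n$ converge weakly to $X$ in
$D_M[0,\infty)$, and both $Z_n$ and $\tilde Z_n$ converge weakly to $X$ in
$C_M[0,\infty)$.
\end{theorem}

\begin{proof}
Fix $t>0$ and put $m=\lfloor nt\rfloor$ and $t_n=m/n$. Then $m\to\infty$ and
$t_n\to t$. By \eqref{conv} and the strong continuity of $V$,
\[
S_0(1/n)^mf=S_0(t_n/m)^mf\to V(t)f .
\]
Proposition \ref{mass} and (F1) give the convergence of $X_n$.

Every step of $Y_n$ follows a curve of length at most
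\[
\delta_n:=\max\big\{2/n,\sqrt{2r/n}\big\}\,\max_j\sup_M|A_j|,
\]
and $\delta_n\to0$. So $X$ is continuous by (F2). Moreover,
$d(Z_n(t),X_n(t))\le\delta_n$ and $d(\tilde Z_n(t),X_n(t))\le\delta_n$ for all
$t$. Hence $Z_n$ and $\tilde Z_n$ also converge weakly to $X$ in
$D_M[0,\infty)$. Their laws and the law of $X$ are carried by $C_M[0,\infty)$,
so the convergence holds in that space.
\end{proof}

\begin{example}
Suppose that $M$ has a $C^\infty$-bounded orthonormal frame $e_1,\dots,e_r$.
With $A_j=e_j$ and $A_0=-\frac12\sum_j\nabla_{e_j}e_j$, the operator $L_0$ is
half the Laplace--Beltrami operator. Theorems \ref{main} and \ref{walks} then
approximate the heat semigroup and Brownian motion. The separate scheme with
geodesic steps in \cite[Section 5.1]{MMRS} is not treated here.
\hfill$\blacksquare$
\end{example}

\section{Proof of the technical lemmas}\label{tech}

\noindent{\bf Proof of Lemma \ref{flow}}.
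An integral curve of $A$ has bounded speed. On a bounded time interval it
therefore stays in a closed ball, which is compact by the Hopf--Rinow theorem.
So it is defined on $\bR$, and the maps $x\mapsto\gamma_{x,A}(s)$ form a smooth
one-parameter group of diffeomorphisms. Composition with a diffeomorphism
preserves positivity, the supremum norm, $C_0(M)$ and $\Cc$. Differentiating
$T^A_{s+\sigma}f=T^A_\sigma T^A_sf=T^A_sT^A_\sigma f$ at $\sigma=0$ gives the
last assertion. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{comm}}.
For a covariant tensor field $Q$ and a tangent vector $\xi$, the Ricci identity
reads
\begin{equation}\label{ricci}
\nabla_\xi(\nabla_AQ)=(\nabla_A\nabla Q)(\xi)+\nabla_{\nabla_\xi A}Q+R(\xi,A)Q,
\end{equation}
where the last term is absent if $Q$ is a function. We claim that, for every
$l\ge1$,
\begin{equation}\label{ind}
\nabla^l(Af)=\nabla_A\nabla^lf+\sum_{m=1}^lB_{lm}\nabla^mf,
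\end{equation}
with $C^\infty$-bounded bundle maps $B_{lm}$ that do not depend on $f$. For
$l=1$ this is \eqref{ricci} with $Q=f$. To pass from $l$ to $l+1$, apply
$\nabla$ to \eqref{ind}. Use \eqref{ricci} with $Q=\nabla^lf$ on the first
term, and the Leibniz rule on the others. The new coefficients are sums of
contractions of tensor products of $\nabla A$, $R\otimes A$, $B_{lm}$ and
$\nabla B_{lm}$ with identity maps. They are therefore $C^\infty$-bounded. The
lower triangular matrix $B=(B_{lm})_{1\le m\le l\le k}$ satisfies
\eqref{eqcomm}.

Finally, $\|Af\|\le\sup|A|\,[f]_1$, and \eqref{eqcomm} gives
$[Af]_k\le(\sup|A|+\sup|B|)\,[f]_{k+1}$. Iterating these two inequalities
proves the last assertion. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bak} D. Bakry, Un crit\`ere de non-explosion pour certaines diffusions
sur une vari\'et\'e riemannienne compl\`ete, {\em C. R. Acad. Sci. Paris S\'er.
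I Math.} 303 (1986), 23--26.

\bibitem{Che} P. R. Chernoff, Note on product formulas for operator semigroups,
{\em J. Funct. Anal.} 2 (1968), 238--242.

\bibitem{EN} K.-J. Engel, R. Nagel, {\em One-Parameter Semigroups for Linear
Evolution Equations}, Springer, 2000.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, {\em Markov Processes: Characterization
and Convergence}, Wiley, 1986.

\bibitem{Fey} R. P. Feynman, Space-time approach to non-relativistic quantum
mechanics, {\em Rev. Mod. Phys.} 20 (1948), 367--387.

\bibitem{Gaf} M. P. Gaffney, The conservation property of the heat equation on
Riemannian manifolds, {\em Comm. Pure Appl. Math.} 12 (1959), 1--11.

\bibitem{GR} O. E. Galkin, I. D. Remizov, Upper and lower estimates for rate of
convergence in the Chernoff product formula for semigroups of operators,
arXiv:2104.01249.

\bibitem{GK1} I. Gy\"ongy, N. Krylov, First derivatives estimates for
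finite-difference schemes, arXiv:0802.1180.

\bibitem{GK2} I. Gy\"ongy, N. Krylov, Higher order derivative estimates for
finite-difference schemes, arXiv:0805.3149.

\bibitem{GK3} I. Gy\"ongy, N. Krylov, Accelerated finite difference schemes for
second order degenerate elliptic and parabolic problems in the whole space,
arXiv:0905.3299.

\bibitem{Kun} H. Kunita, {\em Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

\bibitem{MMRS} S. Mazzucchi, V. Moretti, I. Remizov, O. Smolyanov, Chernoff
approximations of Feller semigroups in Riemannian manifolds, {\em Math. Nachr.}
296 (2023), 1244--1284; arXiv:2002.06606. Section numbers refer to the preprint
dated November 2020.

\bibitem{OR} O. A. Oleinik, E. V. Radkevich, {\em Second Order Equations with
Nonnegative Characteristic Form}, Plenum Press, 1973.

\bibitem{Rem} I. D. Remizov, Solution-giving formula to Cauchy problem for
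multidimensional parabolic equation with variable coefficients, {\em J. Math.
Phys.} 60 (2019), 071505.

\bibitem{Shu} M. A. Shubin, Spectral theory of elliptic operators on
non-compact manifolds, {\em Ast\'erisque} 207 (1992), 35--108.

\bibitem{SWW} O. G. Smolyanov, H. v. Weizs\"acker, O. Wittich, Chernoff's
theorem and discrete time approximations of Brownian motion on manifolds,
{\em Potential Anal.} 26 (2007), 1--29.

\bibitem{Tro} H. F. Trotter, On the product of semi-groups of operators,
{\em Proc. Amer. Math. Soc.} 10 (1959), 545--551.

\bibitem{Utk} A. V. Utkin, Approximation of semigroups of random processes on a
Hilbert space, arXiv:2611.29359.

\end{thebibliography}

\end{document}
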